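# Stability and Oscillations in Thermodynamic Limits of Phosphorylation Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic model of sequential distributive phosphorylation in which a substrate with $d$ forms and its two enzymes have total masses of order $N$, the reaction rates being fixed. For $d=3$, Laurence and Robert classified the stable regimes for two special choices of the unbinding rates, and conjectured that the classification holds for all rates. We prove this conjecture, and we determine the stable equilibria when enzymes are in excess. For every $d$, the scaled process is shown to converge on the whole time axis, through its changes of regime, to a semi-flow. For $d=3$, all its trajectories converge as soon as the unbinding rates satisfy an explicit lower bound. For every $d\ge4$ the classification breaks down: there is an open set of parameters with no stable equilibrium and with an attracting periodic orbit. The convergence theorem and the periodic orbits are also obtained for the deterministic mass action equations.

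**Contents.** 1. Introduction. 2. Stochastic Model. 3. Underloaded Case. 4. Saturated Case. 5. Basins of Attraction. 6. Three Sites or More.

## 1. Introduction

A substrate has $d\ge 3$ forms $S_1,\dots,S_d$, that is, $d-1$ phosphorylation sites. A kinase $A$ moves it up this chain and a phosphatase $B$ moves it down. With $i'=d+1-i$, the chemical reaction network (CRN) is, for $1\le i<d$,

$$
A+S_i\ \underset{\alpha_i^-}{\overset{\alpha_i}{\rightleftharpoons}}\ AS_i\ \overset{\lambda_i}{\rightharpoonup}\ A+S_{i+1},
\qquad
B+S_{i'}\ \underset{\beta_i^-}{\overset{\beta_i}{\rightleftharpoons}}\ BS_{i'}\ \overset{\mu_i}{\rightharpoonup}\ B+S_{i'-1}.
$$

The unbinding rates $\alpha_i^-,\beta_i^-$ are non-negative and the other rates are positive. A complex breaks up at total rate $k_i=\lambda_i+\alpha_i^-$ or $h_i=\mu_i+\beta_i^-$. There are $N$ copies of the substrate, $E_N$ of $A$ and $F_N$ of $B$, with $(E_N/N,F_N/N)\to(e,f)\in(0,\infty)^2$.

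### 1.1. Mathematical Models

**Stochastic models.** This scaling was introduced for $d=3$ by Laurence and Robert [11]. Binding is then so fast that some species have only $O(1)$ copies. The set $H$ of these species defines a *regime*. They prove an averaging principle in four regimes on a short time interval, and extend it to all times near a stable equilibrium.

The delicate regime is $H=\{A,B\}$, for $e+f<1$. Its stability is decided in [11, Proposition 3.6] by symbolic computation, when the four unbinding rates are all $0$ or all $1$. The general case is stated there as a conjecture. The basins of attraction, and stability when $e+f>1$, are left open.

**Deterministic models.** With one site, all solutions of the mass action equations converge, see Angeli and Sontag [1]. With two sites, Wang and Sontag [15] prove convergence of almost all solutions in a perturbative regime. After partial results such as [4], Vassena [14] has recently excluded Hopf bifurcations for two sites, with a computer-generated positivity certificate. This is the result closest to the conjecture, since the regime $\{A,B\}$ is a singular limit of these equations. Strict spectral inequalities need not survive such a limit, and we do not use [14].

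With more sites, multistability is established in [6]. Oscillations are known for other mechanisms, see [5, 13]. We know of no earlier proof that the network above can oscillate.

### 1.2. Contributions

**(a) A global limit.** For all $d$ and $e+f\ne1$, the scaled process converges on every finite time interval to a continuous semi-flow $\Phi$, whatever changes of regime occur (Theorem 2.2).

**(b) The conjecture.** For $d=3$ and $e+f<1$, Table 1 holds for all values of the twelve rates (Theorem 3.2). The points $v_L$, $v_R$, $v_*$ are the equilibria of the three regimes of [11]. The case $e+f>1$ is treated in Theorem 4.1.

| Conditions | $v_L$ | $v_R$ | $v_*$ |
|---|---|---|---|
| $\lambda_1e<\mu_2f,\ \mu_1f>\lambda_2e$ | stable | absent | absent |
| $\lambda_1e>\mu_2f,\ \mu_1f<\lambda_2e$ | absent | stable | absent |
| $\lambda_1e>\mu_2f,\ \mu_1f>\lambda_2e$ | absent | absent | stable |
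| $\lambda_1e<\mu_2f,\ \mu_1f<\lambda_2e$ | stable | stable | saddle, one unstable direction |

*Table 1. Equilibria for $d=3$ and $e+f<1$.*

**(c) Global convergence.** For $d=3$, assume that

$$
\min(k_1,k_2,h_1,h_2)>\max(\lambda_1+\mu_2,\ \lambda_2+\mu_1). \tag{F}
$$

This holds, for instance, if each unbinding rate is at least twice the largest of $\lambda_1,\lambda_2,\mu_1,\mu_2$. Then every trajectory of $\Phi$ converges, and so does every solution of the mass action equations (Theorem 5.1). In the first three rows of Table 1, the equilibrium attracts the whole state space and the invariant distribution of the Markov process concentrates on it.

**(d) Oscillations.** For every $d\ge4$, the semi-flow $\Phi$ can have a single equilibrium, which is unstable, together with an attracting periodic orbit. The mass action equations also have attracting periodic orbits (Theorem 6.1). In view of [14], three is the least number of sites for which a steady state can lose stability through a Hopf bifurcation.

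One would like (c) without Condition (F). We have neither a proof nor a counterexample. For $d=3$ and slow unbinding, our stability results are only local.

### 1.3. A Technical Overview

For (a) we use the fluid limit method of queueing theory, see [12]. Instead of averaging the $O(1)$ species, we record proportionality relations between binding fluxes. These relations determine the limit.

For (b) we compare the characteristic polynomial with a simpler one, whose roots are located by looking at arguments of complex numbers. The coordinates $T_1,T_3$ and the quadratic matrix pencil used below also appear in [14].

For (c) we exhibit an invariant polyhedral cone and a seminorm that decreases outside it. One half of the conclusion is then Hirsch's convergence criterion, see [10].

For (d), a complex $AS_3$ slowly sequesters the kinase of a bistable two-site cycle. Combining such a cycle with a negative feedback is an idea of Chickarmane, Kholodenko and Sauro [3]. Lifting periodic orbits to larger networks by perturbation follows Hell and Rendall [9] and Banaji [2].

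### 1.4. Organization of the Paper

Section 2 proves (a). Sections 3 and 4 prove (b), for $e+f<1$ and $e+f>1$ respectively. Section 5 proves (c) and Section 6 proves (d).

## 2. Stochastic Model

### 2.1. Notations and Definitions

A state is $v=(x,u_A,a,u_B,b)$. The coordinates $x_j$, $u_A$, $a_i$, $u_B$, $b_i$ refer to $S_j$, $A$, $AS_i$, $B$, $BS_{i'}$. The Markov process $(V_N(t))$ counts the copies of these species, and its coordinates are written with capital letters. Bindings occur at rates $\alpha_iU_AX_i$ and $\beta_iU_BX_{i'}$, and each complex breaks up at the rates of the CRN. A bar denotes division by $N$.

The model is symmetric under $A\leftrightarrow B$, $S_i\leftrightarrow S_{i'}$.

Let $\mathcal S$ be the polytope of non-negative vectors such that

$$
\sum x_j+\sum a_i+\sum b_i=1,\qquad u_A+\sum a_i=e,\qquad u_B+\sum b_i=f .
$$

On $\mathcal S$ we have

$$
\sum x_j-u_A-u_B=1-e-f. \tag{1}
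$$

Define

$$
\Sigma_A=\sum_{i<d}\alpha_ix_i,\quad \Sigma_B=\sum_{i<d}\beta_ix_{i'},\quad R_A=\sum_{i<d} k_ia_i,\quad R_B=\sum_{i<d} h_ib_i .
$$

The species $S_j$ is released at rate $I_j=\alpha_j^-a_j+\lambda_{j-1}a_{j-1}+\beta^-_{j'}b_{j'}+\mu_{j'-1}b_{j'-1}$, where terms with an index out of range are $0$. Given binding fluxes $\rho_i,\sigma_i$, with $\rho_d=\sigma_d=0$, the balance equations are

$$
\begin{gathered}
\dot a_i=\rho_i-k_ia_i,\qquad \dot b_i=\sigma_i-h_ib_i,\qquad \dot x_j=I_j-\rho_j-\sigma_{j'},\\
\dot u_A=R_A-\sum\rho_i,\qquad \dot u_B=R_B-\sum\sigma_i .
\end{gathered} \tag{2}
$$

For $\nu>0$, the choice $\rho_i=\nu\alpha_iu_Ax_i$, $\sigma_i=\nu\beta_iu_Bx_{i'}$ gives the deterministic *mass action equations*. Their semi-flow on $\mathcal S$ is denoted by $\Phi^\nu$.

The limit will live on the set of states where no free enzyme coexists with a form that it can bind,

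$$
\mathcal S_0=\{v\in\mathcal S:\ u_A\Sigma_A=u_B\Sigma_B=0\}.
$$

**Definition 2.1.** A *fluid path* is a Lipschitz function $v:\mathbb R_+\to\mathcal S_0$ that satisfies (2) almost everywhere, for some non-negative functions $\rho_i,\sigma_i$ such that, almost everywhere,

$$
\alpha_jx_j\,\rho_i=\alpha_ix_i\,\rho_j,\qquad
\beta_jx_{j'}\,\sigma_i=\beta_ix_{i'}\,\sigma_j,\qquad
\beta_{i'}u_B\,\rho_i=\alpha_iu_A\,\sigma_{i'}. \tag{3}
$$

The first two relations are for $i,j<d$, and the third is for $1<i<d$. An *equilibrium* is a constant fluid path.

Where $\Sigma_A>0$ and $\Sigma_B>0$, we have $u_A=u_B=0$, and a fluid path solves the smooth ODE given by (2) with

$$
\rho_i=m_A\alpha_ix_i,\qquad \sigma_i=m_B\beta_ix_{i'},\qquad m_A=R_A/\Sigma_A,\quad m_B=R_B/\Sigma_B . \tag{4}
$$

For $d=3$ this is the dynamical system of the regime $\{A,B\}$ in [11, Theorem 3.3].

### 2.2. The Thermodynamic Limit

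**Theorem 2.2.** *Assume $e+f\neq1$. Each $v\in\mathcal S_0$ is the initial point of a unique fluid path $(\Phi_t(v))$, and $\Phi$ is a continuous semi-flow. If $\overline V_N(0)\to v$, then for every $T>0$,*

$$
\sup_{t\le T}\big|\overline V_N(t)-\Phi_t(v)\big|\longrightarrow0\quad\text{in probability.}
$$

*Moreover $\Phi^\nu_t(v)\to\Phi_t(v)$ as $\nu\to\infty$, uniformly on $[0,T]$.*

We will often use the fact that two Lipschitz functions have the same derivative almost everywhere on the set where they coincide. The difference between a quantity and its tilded version is denoted by $\delta$.

**Lemma 2.3.** *Fix $w_1,\dots,w_m>0$. Let $u,z_1,\dots,z_m$ be non-negative Lipschitz functions with $u\sum z_i=0$ and, almost everywhere,*

$$
\dot u=g_0-\sum\sigma_i,\qquad \dot z_i=g_i-\sigma_i,\qquad \sigma_i\ge0,\qquad w_jz_j\sigma_i=w_iz_i\sigma_j .
$$

*Let $(\tilde u,\tilde z,\tilde g,\tilde\sigma)$ have the same properties. Then $\Theta=|\delta u|+\sum|\delta z_i|$ satisfies $\dot\Theta\le\sum_{i=0}^m|\delta g_i|$ almost everywhere.*

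*Proof.* Put $\zeta=\sum z_i-u$, so that $\dot\zeta=\sum_{i\ge1}g_i-g_0$. At times when $z=0$ or $\tilde z=0$ we have $\Theta=|\delta\zeta|$, and the bound follows.

The other times form an open set on which $u=\tilde u=0$. There $g_0\ge0$ and $\sigma_i=g_0p_i$, with $p_i=w_iz_i/\sum w_jz_j$. Consider a time at which $\sum w_jz_j\ge\sum w_j\tilde z_j$, the other case being symmetric. Let $\varepsilon_i=1$ if $\delta z_i>0$, and $\varepsilon_i=-1$ otherwise.

If $\delta z_i\le0$ then $\delta p_i\le0$. Since $\sum\delta p_i=0$, we get $\sum\varepsilon_i\delta p_i=\sum(\varepsilon_i-1)\delta p_i\ge0$. Hence

$$
\dot\Theta=\sum_{i\ge1}\varepsilon_i\,(\delta g_i-\tilde p_i\,\delta g_0-g_0\,\delta p_i)\le\sum_{i\ge0}|\delta g_i| .\qquad\square
$$

*Proof of Theorem 2.2.*

**Step 1. Compactness.** Let $C=\max_i(k_i,h_i)$. There are at most $N$ complexes, so break-ups occur at total rate at most $CN$. Let $K_i^N(t)$ be the number of bindings $A+S_i\rightharpoonup AS_i$ up to time $t$, divided by $N$. Its compensator is

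$$
\widehat K^N_i(t)=N\alpha_i\int_0^t\overline U_A\overline X_i\,ds .
$$

The number of bindings is at most $N$ plus the number of break-ups, so $\mathbb E K^N_i(T)\le1+CT$. The compensated counts of all reactions, divided by $N$, are therefore martingales of variance $O(1/N)$. By Doob's inequality they tend to $0$ uniformly on $[0,T]$, in probability.

Passing to a subsequence, we may assume that this holds almost surely and argue path by path. Then $\widehat K^N_i(T)$ is bounded. Also, the scaled number of break-ups in $(s,t]$ is at most $C(t-s)+o(1)$, uniformly in $s\le t\le T$.

We claim that $\min(\overline U_A,\overline X_i)\to0$ uniformly on $[0,T]$. Otherwise, along a subsequence, both coordinates exceed some $3\eta>0$ at a time $t_N$. They increase only through break-ups, so both exceed $\eta$ on $[t_N-\eta/C,t_N]\cap[0,T]$ for large $N$. This interval cannot contain $0$, because $v\in\mathcal S_0$. Thus $\widehat K_i^N(T)\ge N\alpha_i\eta^3/C$, a contradiction.

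Each binding consumes one $A$ and one $S_i$. Hence

$$
K_i^N(t)-K_i^N(s)\le\min\big(\overline U_A(s),\overline X_i(s)\big)+C(t-s)+o(1)\le C(t-s)+o(1).
$$

The same holds for $B$. By the Arzelà–Ascoli theorem, every subsequence has a further subsequence along which $K_i^N$ and $\widehat K^N_i$ converge uniformly to $\int_0^\cdot\rho_i$, with $0\le\rho_i\le C$, and likewise for $B$. Along it, $\overline V_N$ converges uniformly to a Lipschitz solution of (2) with values in $\mathcal S_0$.

The identity $\alpha_j\overline X_j\,d\widehat K_i^N=\alpha_i\overline X_i\,d\widehat K_j^N$ passes to the limit, since the integrands converge uniformly to continuous functions and the measures converge weakly. This is the first relation of (3), and the other two are obtained in the same way. So the limit is a fluid path on $[0,T]$.

The same argument, without martingales, applies to $\Phi^\nu(v)$ as $\nu\to\infty$. In particular fluid paths exist.

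**Step 2. Uniqueness.** It suffices to show that two fluid paths that agree at time $t_0$ agree shortly afterwards. By (1), some $x_j$, $u_A$ or $u_B$ is positive at $t_0$. By symmetry we may assume that $\Sigma_A>0$ or $u_B>0$ on both paths near $t_0$.

*Case $\Sigma_A>0$.* Here $u_A=0$, and $\rho_i=R_A\alpha_ix_i/\Sigma_A$ is a Lipschitz function of the state. So are the derivatives of $x_1$, $a_i$ and $x_{i'}+b_i$. Apply Lemma 2.3 to $u=u_B$ and $z_i=x_{i'}$, with $g_0=R_B$ and $g_i=I_{i'}-\rho_{i'}$. The quantity

$$
\Theta+|\delta x_1|+\sum|\delta a_i|+\sum|\delta(x_{i'}+b_i)|
$$

is a norm of $\delta v$, and its derivative is at most a constant times itself. By Gronwall's lemma it stays at $0$.

*Case $u_B>0$.* Here $x_2=\dots=x_d=0$, so $\rho_i+\sigma_{i'}=I_i$ for $i\ge2$. By (3),

$$
\rho_i=\frac{\alpha_iu_A}{\alpha_iu_A+\beta_{i'}u_B}\,I_i,\qquad 1<i<d. \tag{5}
$$

All fluxes except $\rho_1$ are thus Lipschitz functions of the state. Apply Lemma 2.3 with $m=1$ to $(u_A,x_1)$. Conclude as before, using the remaining coordinates $x_1+a_1$, $(a_i)_{i\ge2}$, $b$ and $u_B$.

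**Step 3. Conclusion.** Steps 1 and 2 give both convergence statements and the semi-flow property. Fluid paths have fluxes bounded by $C$, and the passage to the limit in Step 1 shows that a uniform limit of fluid paths is a fluid path. Continuity of $\Phi$ follows from uniqueness. $\square$

**Corollary 2.4.** *If $e+f\ne1$, every limit point of the invariant distributions of $(\overline V_N(t))$ is carried by $\mathcal S_0$ and is invariant under $\Phi$.*

*Proof.* In the stationary state, $\alpha_i\mathbb E(U_AX_i)=k_i\mathbb E(A_i)\le k_iN$. So $\mathbb E(\overline U_A\overline X_i)\to0$, and similarly for $B$. Invariance follows from Theorem 2.2, by Skorohod's representation and conditioning on the initial state. $\square$

## 3. Underloaded Case, $e+f<1$

In Sections 3 to 5 we take $d=3$. Put $T_1=x_1+a_1$, $T_3=x_3+b_1$, and

$$
M=\begin{pmatrix}\lambda_1&\mu_2\\ \lambda_2&\mu_1\end{pmatrix},\qquad \Delta=\det M=\lambda_1\mu_1-\lambda_2\mu_2 .
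$$

For both $\Phi$ and $\Phi^\nu$,

$$
\dot T_1=\mu_2b_2-\lambda_1a_1,\qquad \dot T_3=\lambda_2a_2-\mu_1b_1 . \tag{6}
$$

### 3.1. Equilibria

The three points below are those of [11]. We check that $\Phi$ has no other equilibrium.

**Proposition 3.1.** *Assume $e+f<1$, $\lambda_1e\ne\mu_2f$ and $\mu_1f\ne\lambda_2e$. The equilibria of $\Phi$ are those of Table 1, and $v_L$, $v_R$ are exponentially stable when they exist. When $v_*$ exists, $\Delta$ has the common sign of $\lambda_1e-\mu_2f$ and $\mu_1f-\lambda_2e$.*

*Proof.* At an equilibrium, $\rho_i=k_ia_i$ and $\sigma_i=h_ib_i$. By (6) we may set $J_1=\lambda_1a_1=\mu_2b_2$ and $J_2=\lambda_2a_2=\mu_1b_1$.

Suppose $u_B>0$. Then $x_2=x_3=0$, so $x_1>0$ by (1), and $u_A=0$. Relation (5) gives $\rho_2=0$. We obtain the point $v_L$ whose non-zero coordinates are

$$
a_1=e,\qquad b_2=\lambda_1e/\mu_2,\qquad u_B=f-b_2,\qquad x_1=1-e-b_2 .
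$$

It exists if and only if $\lambda_1e<\mu_2f$. Near $v_L$ the dynamics is

$$
\dot a_2=-k_2a_2,\qquad \dot b_1=\lambda_2a_2-\mu_1b_1,\qquad \dot b_2=\lambda_1(e-a_2)+\alpha_2^-a_2+\mu_1b_1-\mu_2b_2 ,
$$

which is triangular and stable. The case $u_A>0$ is symmetric and gives $v_R$.

Suppose $u_A=u_B=0$. The relations $e=J_1/\lambda_1+J_2/\lambda_2$ and $f=J_1/\mu_2+J_2/\mu_1$ give

$$
\lambda_1e-\mu_2f=\frac{J_2\Delta}{\lambda_2\mu_1},\qquad \mu_1f-\lambda_2e=\frac{J_1\Delta}{\lambda_1\mu_2}.
$$

A non-negative solution exists exactly when the left-hand sides have the same sign. It is then unique and positive, and $\Delta$ has that sign. Relations (3) fix $x_1/x_2$ and $x_3/x_2$, and (1) fixes $x$. This is $v_*$. $\square$

### 3.2. Few Free Enzymes

The next result holds at every point of the regime, and not only at the equilibrium.

**Theorem 3.2.** *Let the rates be arbitrary. Consider the Jacobian matrix of the four-dimensional ODE (2), (4) at a point where $x$, $a$ and $b$ are positive.*

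1. *If $\Delta>0$, all its eigenvalues have negative real part.*
2. *If $\Delta<0$, one eigenvalue is positive and the other three have negative real part.*

*In particular Table 1 holds for all unbinding rates.*

*Proof.*

**Step 1. The characteristic polynomial.** Use the coordinates $(T_1,T_3,a_1,b_1)$. With $p=\alpha_1x_1/\Sigma_A$ and $q=\beta_1x_3/\Sigma_B$, the ODE consists of (6) and

$$
\dot a_1=pk_2a_2-(1-p)k_1a_1,\qquad \dot b_1=qh_2b_2-(1-q)h_1b_1 .
$$

Let $\tau$ and $y$ be infinitesimal variations of $(T_1,T_3)$ and $(a_1,b_1)$. The variation of $(x_1,x_3)$ is $\tau-y$, and $x_1+x_2+x_3$ is constant. Hence the variation of $(\log(x_1/x_2),\log(x_3/x_2))$ is $G(\tau-y)$, where

$$
G=\begin{pmatrix}1/x_1+1/x_2&1/x_2\\1/x_2&1/x_3+1/x_2\end{pmatrix}
$$

is positive definite. The linearized system is

$$
\dot\tau=-My,\qquad \dot y=cG(\tau-y)-\kappa y ,
$$

where $c$ and $\kappa$ are diagonal matrices with positive entries

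$$
c_A=p(1-p)R_A,\quad c_B=q(1-q)R_B,\quad \kappa_A=pk_2+(1-p)k_1,\quad \kappa_B=qh_2+(1-q)h_1 .
$$

The characteristic polynomial is therefore

$$
\chi(s)=\det\big(s(s+\kappa)+cG(s+M)\big).
$$

Let $\chi_0$ be the same determinant with $M$ replaced by $M_0=\operatorname{diag}(\lambda_1,\mu_1)$. Expanding both gives

$$
\chi(s)-\chi_0(s)=\xi\,s(s+\kappa_B)+\eta\,s(s+\kappa_A)-\gamma\lambda_2\mu_2 , \tag{7}
$$

where $\xi=c_A\lambda_2/x_2$, $\eta=c_B\mu_2/x_2$ and $\gamma=\det(cG)$ are positive.

**Step 2. The roots of $\chi_0$ have negative real part.** Suppose $\chi_0(s)=0$ with $\operatorname{Re}s\ge0$ and $\operatorname{Im}s\ge0$. We have $s\neq0$, since $\chi_0(0)=\gamma\lambda_1\mu_1$. Take a non-zero vector $y$ in the kernel of the matrix defining $\chi_0(s)$, and put $z=(s+M_0)y$. Multiplying on the left by $z^*c^{-1}$ gives

$$
\frac{s(s+\kappa_A)}{c_A(s+\lambda_1)}|z_1|^2+\frac{s(s+\kappa_B)}{c_B(s+\mu_1)}|z_2|^2+z^*Gz=0 .
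$$

If $s$ is real, the left-hand side is positive. If $\operatorname{Im}s>0$, then $0<\arg(s+m)<\arg s\le\pi/2$ for every $m>0$. Both fractions then have argument in $(0,\pi)$, so the left-hand side has positive imaginary part. Both cases are contradictory.

**Step 3. Comparison.** By the Routh–Hurwitz criterion, the roots of $s^4+C_1s^3+C_2s^2+C_3s+C_4$ all have negative real part if and only if all $C_i$ are positive and

$$
C_3(C_1C_2-C_3)>C_1^2C_4 . \tag{8}
$$

This holds for $\chi_0$, and for that polynomial $C_1>\kappa_A+\kappa_B$. By (7), passing from $\chi_0$ to $\chi$ has the following effects:

- $C_1$ is unchanged, while $C_2$ and $C_3$ increase;
- $C_1C_2-C_3$ increases by $\xi(C_1-\kappa_B)+\eta(C_1-\kappa_A)>0$;
- $C_4$ decreases to $\gamma\Delta$.

So $\chi$ satisfies (8), which proves (1).

If $\Delta<0$, keep the coefficients $C_1,C_2,C_3$ of $\chi$, and lower the constant term from $\gamma\lambda_1\mu_1$ to $\gamma\Delta$. Inequality (8) stays strict, whereas a root $i\omega\ne0$ would force equality in it. The only crossing of the imaginary axis is that of a simple real root through $0$. This proves (2). The last assertion follows from Proposition 3.1. $\square$

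A set $H$ is called stable in [11] if, from an open set of initial conditions, the scaled coordinates outside $H$ and the occupation measure of those in $H$ converge on the whole time axis. By [11, Proposition 2.2], this follows from short-time convergence and the existence of a stable equilibrium in the regime. Short-time convergence is [11, Theorem 3.3]. We obtain the conjecture in its original form.

**Corollary 3.3.** *If $e+f<1$, $\lambda_1e>\mu_2f$ and $\mu_1f>\lambda_2e$, the set $H=\{A,B\}$ is stable for all values of $\alpha_i^-$ and $\beta_i^-$.*

## 4. Saturated Case, $e+f>1$

Put $\ell=\mu_2/(\lambda_1+\mu_2)$ and $r=\mu_1/(\lambda_2+\mu_1)$. The states with $x=0$ at which (6) vanishes are of the form

$$
(a_1,b_2)=(1-\theta)(\ell,1-\ell),\qquad (a_2,b_1)=\theta(r,1-r),\qquad 0\le\theta\le1 ,
$$

with $u_A=e-z$ and $u_B=f-1+z$, where $z=a_1+a_2=\ell+\theta(r-\ell)$. Note that

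$$
r-\ell=\frac{\Delta}{(\lambda_1+\mu_2)(\lambda_2+\mu_1)}. \tag{9}
$$

On this segment define the polynomial of degree at most two

$$
Q(\theta)=\alpha_2h_2\,u_Ab_2-\beta_2k_2\,u_Ba_2 .
$$

A root $\theta\in(0,1)$ is called *admissible* if $u_A>0$ and $u_B>0$ there. When $\alpha_2^-=\beta_2^-=0$, this is the equation of [11, Lemma 4.2] in another variable.

**Theorem 4.1.** *Assume $e+f>1$, $e\ne\ell$ and $f\ne1-r$. The equilibria of $\Phi$ are:*

1. *the point $v_L$ if $e<\ell$, and the point $v_R$ if $f<1-r$, both exponentially stable;*
2. *one point for each admissible root $\theta$ of $Q$, which is exponentially stable if $Q'(\theta)<0$ and unstable if $Q'(\theta)>0$.*

*If $\Delta\ge0$, there is at most one equilibrium, and it is stable.*

*Proof.* By (1), $u_A+u_B>0$, so $x_2=0$. If $x_1>0$, then $u_A=0<u_B$, and the proof of Proposition 3.1 gives the stable point $v_L$. Its coordinate $x_1$ is positive if and only if $e<\ell$. The case $x_3>0$ is symmetric.

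If $x=0$, the last relation of (3) reads $Q(\theta)=0$. Then $u_A=0$ would force $\theta=0$ and $e=\ell$, and $u_B=0$ would force $f=1-r$. So the root is admissible.

Near such an equilibrium $x=0$. By (5), with $\pi(z)=\alpha_2u_A/(\alpha_2u_A+\beta_2u_B)$,

$$
\dot a_1=\mu_2b_2-\lambda_1a_1,\quad \dot b_1=\lambda_2a_2-\mu_1b_1,\quad \dot a_2=\pi I_2-k_2a_2,\quad \dot b_2=(1-\pi)I_2-h_2b_2 .
$$

If $\pi$ is frozen, this is the forward equation of an irreducible Markov chain on four states. On vectors of zero sum, its characteristic polynomial $s^3+C_1s^2+C_2s+C_3$ has roots with negative real part. Thus $C_1C_2>C_3>0$, and the trace gives $C_1\ge\lambda_1+\mu_1$.

In the coordinates $(a_1,b_1,z)$, the true Jacobian matrix $\mathcal J$ is obtained from the frozen one by subtracting $g=-\pi'(z)I_2>0$ from the last diagonal entry. Its upper left block is $-M$. Hence its characteristic polynomial is

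$$
s^3+(C_1+g)s^2+\big(C_2+g(\lambda_1+\mu_1)\big)s+C_3+g\Delta .
$$

The product of the two middle coefficients exceeds the constant term, because $C_1(\lambda_1+\mu_1)>\Delta$. By the Routh–Hurwitz criterion, the equilibrium is stable if $\det\mathcal J<0$. It is unstable if $\det\mathcal J>0$. In particular it is stable when $\Delta\ge0$.

On the segment we have $I_2=k_2a_2+h_2b_2$, so the vector field equals $\big(0,0,Q/(\alpha_2u_A+\beta_2u_B)\big)$. Differentiating in $\theta$ at the root and applying Cramer's rule gives

$$
(r-\ell)\det\mathcal J=\frac{\Delta\,Q'(\theta)}{\alpha_2u_A+\beta_2u_B}.
$$

By (9), $\det\mathcal J$ has the sign of $Q'(\theta)$ when $\Delta\ne0$.

Finally let $\Delta\ge0$, so that $r\ge\ell$. Then $Q'<0$ on the interval where $u_A,u_B>0$, and there is at most one admissible root. Since $u_A\le e-\ell$ and $u_B\le f-(1-r)$, such a root excludes $v_L$ and $v_R$. These two points cannot coexist, since that would give $e+f<1$. $\square$

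## 5. Basins of Attraction

**Theorem 5.1.** *Let $d=3$ and assume (F).*

1. *For all $e,f,\nu>0$, every trajectory of $\Phi^\nu$ converges to an equilibrium.*
2. *If $e+f\ne1$, every trajectory of $\Phi$ converges to an equilibrium.*

### 5.1. A Cone and a Seminorm

The difference $\delta$ of two points of $\mathcal S$ is determined by the coordinates

$$
\tau_1=\delta T_1,\qquad \tau_3=\delta T_3,\qquad (y_1,y_2,y_3,y_4)=(\delta a_1,-\delta a_2,-\delta b_2,\delta b_1).
$$

Let $\underline y=\min(0,y_1,\dots,y_4)$ and $\overline y=\max(0,y_1,\dots,y_4)$. Define

$$
D(\delta)=\max(\tau_1-\underline y,\ \overline y-\tau_3),\qquad \mathcal K=\{D\le0\},\qquad \Psi(\delta)=D(\delta)+D(-\delta).
$$

The function $D$ is convex and positively homogeneous, so $\Psi\ge0$ and $\mathcal K$ is a closed convex cone. It is immediate that $\mathcal K\cap(-\mathcal K)=\{0\}$. We will use the implication

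$$
\tau_1+\tau_3\ge\underline y+\overline y\quad\Longrightarrow\quad D(\delta)=\tau_1-\underline y,\quad D(-\delta)=\tau_3-\underline y . \tag{10}
$$

**Lemma 5.2.** *Assume (F). There is $c_0>0$ such that the difference $\delta(t)$ of two trajectories of $\Phi^\nu$, or of $\Phi$, has the following properties.*

1. *If $\delta(0)\in\mathcal K$, then $\delta(t)\in\mathcal K$ for all $t\ge0$.*
2. *If $\delta(t)\notin\mathcal K\cup(-\mathcal K)$ for all $t\le T$, then $c_0\int_0^T\max_j|y_j(t)|\,dt\le\Psi(\delta(0))$.*

*Proof.* Consider $\Phi^\nu$ first. Write $\delta(ux)=\hat x\,\delta u+\hat u\,\delta x$, where a hat denotes the average of the two trajectories. The conservation relations give

$$
\begin{aligned}
\dot\tau_1&=-\lambda_1y_1-\mu_2y_3,\qquad\qquad \dot\tau_3=-\lambda_2y_2-\mu_1y_4,\\
\dot y_1&=-k_1y_1+\nu\alpha_1\big[\hat x_1(y_2-y_1)+\hat u_A(\tau_1-y_1)\big],\\
\dot y_2&=-k_2y_2+\nu\alpha_2\big[\hat x_2(y_1-y_2)+\hat u_A(\tau_1+\tau_3-y_3-y_2)\big],\\
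\dot y_3&=-h_2y_3+\nu\beta_2\big[\hat x_2(y_4-y_3)+\hat u_B(\tau_1+\tau_3-y_2-y_3)\big],\\
\dot y_4&=-h_1y_4+\nu\beta_1\big[\hat x_3(y_3-y_4)+\hat u_B(\tau_3-y_4)\big].
\end{aligned}
$$

Each bracket is a non-negative combination of terms $\omega-y_j$. The *target* $\omega$ is one of $y_i$, $\tau_1$, $\tau_3$ or $\tau_1+\tau_3-y_i$.

Let $k=\min(k_1,k_2,h_1,h_2)$. For almost every $t$, either $\underline y=0$ and $\dot{\underline y}=0$, or $\underline y=y_j<0$ and $\dot{\underline y}=\dot y_j$ for some $j$. Under the hypothesis of (10), the targets $y_i$ and $\tau_1+\tau_3-y_i$ are at least $\underline y$.

*Proof of (1).* Consider a time at which $D=D(\delta)>0$ and the hypothesis of (10) holds. Then $\tau_1>\underline y$, and $\tau_3-\underline y\ge\tau_3-\overline y\ge-D$. All targets are at least $\underline y-D$, so

$$
\dot{\underline y}\ge k|\underline y|-C_\nu D
$$

for a constant $C_\nu$. Also $\dot\tau_1\le(\lambda_1+\mu_2)|\underline y|$. By (F), $\dot D\le C_\nu D$.

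If instead $\tau_1+\tau_3\le\underline y+\overline y$, then $D=\overline y-\tau_3$, and all targets are at most $\overline y+D$. We get $\dot{\overline y}\le-k\overline y+C_\nu D$ and $-\dot\tau_3\le(\lambda_2+\mu_1)\overline y$. Again $\dot D\le C_\nu D$. Gronwall's lemma for $\max(D,0)$ proves (1).

*Proof of (2).* The assumption, the linear system and $\Psi$ are invariant under $\delta\mapsto-\delta$. So it is enough to bound $\dot\Psi$ at times when the hypothesis of (10) holds. There $\Psi=\tau_1+\tau_3-2\underline y$.

Since $D(\delta)>0$ and $D(-\delta)>0$, both $\tau_1$ and $\tau_3$ exceed $\underline y$. All targets are thus at least $\underline y$, and $\dot{\underline y}\ge k|\underline y|$. Let $\Lambda$ be the sum and $\epsilon$ the minimum of $\lambda_1,\lambda_2,\mu_1,\mu_2$. Then $\dot\tau_1+\dot\tau_3\le\Lambda|\underline y|-\epsilon\overline y$, so

$$
\dot\Psi\le-(2k-\Lambda)|\underline y|-\epsilon\,\overline y .
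$$

By (F), $2k>\Lambda$. This proves (2) with $c_0=\min(2k-\Lambda,\epsilon)$, which does not depend on $\nu$.

Since $\mathcal K$ is closed and $\Phi^\nu\to\Phi$ uniformly on $[0,T]$, both properties pass to $\Phi$. $\square$

### 5.2. Convergence

*Proof of Theorem 5.1.* Let $(v(t))$ be a trajectory, $L$ its Lipschitz constant and $\Omega$ its set of limit points. It suffices to show that $\Omega$ is a single point, since $\Omega$ is invariant. Put $\delta_h(t)=v(t+h)-v(t)$.

*Case 1: for arbitrarily small $h>0$, there is $t_h$ with $\delta_h(t_h)\in\mathcal K\cup(-\mathcal K)$.* By Lemma 5.2(1), the sequence $(v(t_h+nh))_n$ is monotone for the order defined by $\mathcal K$. It is bounded and $\mathcal K$ is closed and pointed, so it converges. Hence $\Omega$ has diameter at most $2Lh$, and it is a point.

*Case 2: for all small $h$, $\delta_h(t)$ never belongs to $\mathcal K\cup(-\mathcal K)$.* We have $\Psi(\delta_h(0))=O(h)$. Divide the inequality of Lemma 5.2(2) by $h$ and apply Fatou's lemma. This gives

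$$
\int_0^\infty\big(|\dot a|+|\dot b|\big)\,dt<\infty ,
$$

so $a$ and $b$ converge. Along a trajectory in $\Omega$, the coordinates $a,b,u_A,u_B$ are constant. By (6), $T_1$ and $T_3$ are then affine and bounded, hence constant. Thus $\Omega$ consists of equilibria with the same $(a,b)$.

It remains to see that $(a,b)$ determines an equilibrium. For $\Phi^\nu$, we have $k_ia_i=\nu\alpha_iu_Ax_i$ and $h_ib_i=\nu\beta_iu_Bx_{i'}$. These relations force $u_A,u_B>0$ and determine $x$.

For $\Phi$, the sum $x_1+x_2+x_3$ is known. If $u_A>0$ or $u_B>0$, two of its terms vanish. Otherwise $a\ne0$ and $b\neq0$, and (6) excludes $a_2=b_2=0$. The two relations

$$
\alpha_1x_1k_2a_2=\alpha_2x_2k_1a_1,\qquad \beta_1x_3h_2b_2=\beta_2x_2h_1b_1
$$

from (3) are then independent, and they determine $x$ up to a factor. $\square$

**Corollary 5.3.** *Assume (F) and $e+f\ne1$. Every limit point of the invariant distributions of $(\overline V_N(t))$ is carried by the equilibria of $\Phi$.*

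*In the first three rows of Table 1, and under the assumptions of Theorem 4.1 with $\Delta\ge0$, the unique equilibrium attracts all of $\mathcal S_0$. The invariant distributions then converge to the Dirac mass at this point.*

*Proof.* Let $\mathcal E$ be the set of equilibria and $\Pi$ a limit point. By Corollary 2.4, Theorem 5.1 and dominated convergence,

$$
\int\operatorname{dist}(v,\mathcal E)\,\Pi(dv)=\int\operatorname{dist}(\Phi_t(v),\mathcal E)\,\Pi(dv)\underset{t\to\infty}{\longrightarrow}0 .
$$

Uniqueness of the equilibrium is given by Proposition 3.1 and Theorem 4.1. $\square$

## 6. Three Sites or More

For general $d$, the conditions of the third row of Table 1 become

$$
e+f<1,\qquad \lambda_1e>\mu_{d-1}f,\qquad \mu_1f>\lambda_{d-1}e . \tag{11}
$$

They still exclude equilibria with free enzymes, but they no longer imply stability.

**Theorem 6.1.** *For every $d\ge4$, there is a non-empty open set of positive rates and values of $(e,f)$, satisfying (11), with the following properties.*

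1. *The semi-flow $\Phi$ has a unique equilibrium, and it is unstable.*
2. *It has a non-constant hyperbolic attracting periodic orbit, on which $u_A=u_B=0$ and all other coordinates are positive.*
3. *For all large $\nu$, the mass action equations $\Phi^\nu$ have a non-constant positive hyperbolic attracting periodic orbit.*

By Theorem 2.2, the scaled Markov process started near this orbit follows the oscillation on every finite time interval.

We use the following consequence of Fenichel's theorem [7]. Consider a smooth system $\dot\xi=F(\xi,\eta,\varepsilon)$, $\varepsilon\dot\eta=G(\xi,\eta,\varepsilon)$. Assume that $G(\xi,\eta_0(\xi),0)=0$ and that the eigenvalues of $\partial_\eta G$ have negative real part at these points. Then each hyperbolic equilibrium or periodic orbit of $\dot\xi=F(\xi,\eta_0(\xi),0)$ persists for small $\varepsilon>0$, with the same number of unstable directions.

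In this section the complexes of $B$ are indexed from the bottom of the chain. Thus $\tilde b_i=b_{d-i}$ refers to $BS_{i+1}$, and its rates are $\tilde\beta_i,\tilde\mu_i,\tilde h_i$.

### 6.1. A Planar System

**Lemma 6.2.** *For $\kappa$ slightly smaller than $4/27$, the system*

$$
\dot Y=\frac1{1+Y}-Z,\qquad \dot W=\kappa\Big(\frac ZY-W\Big),\qquad\text{where } Z=\frac83-\frac{2Y}{1+Y}-W, \tag{12}
$$

*has a hyperbolic source at $(Y,W)=(1/2,4/3)$, and a hyperbolic attracting periodic orbit on which $Y,Z,W>0$.*

*Proof.* We have $\dot Y=W-2/3-1/(1+Y)$. Eliminating $W$ gives the Liénard equation $\ddot Y+\varphi(Y)\dot Y+\psi(Y)=0$, with

$$
\varphi(Y)=\kappa\,\frac{1+Y}{Y}-\frac1{(1+Y)^2},\qquad \psi(Y)=\kappa\,\frac{(2Y-1)(Y+3)}{3Y(1+Y)} .
$$

At $Y=1/2$ we have $Z=2/3$, $\psi=0$, $\psi'=28\kappa/9>0$ and $\varphi=3\kappa-4/9$. So a pair of eigenvalues crosses the imaginary axis transversally at $\kappa=4/27$, and the equilibrium is a source below this value. At $\kappa=4/27$,

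$$
\varphi(Y)=\frac{(2Y-1)^2(Y+4)}{27\,Y(1+Y)^2},
$$

so that $\varphi'(1/2)=0$ and $\varphi''(1/2)>0$.

In the coordinates $(Y-1/2,\,-\dot Y/\sqrt{\psi'(1/2)})$, formula (3.4.11) of [8] gives the first Lyapunov coefficient

$$
\frac1{16}\Big(-\varphi''+\frac{\varphi'\psi''}{\psi'}\Big)\Big(\frac12\Big)<0 .
$$

The Hopf bifurcation is therefore supercritical [8, Theorem 3.4.2], which gives the orbit. $\square$

### 6.2. Proof of Theorem 6.1

Fix $\kappa$ as in Lemma 6.2.

**Step 1. Two sites and a dead-end complex.** Take $\lambda_3=0$ for the moment. Consider the ODE (2), (4) on the invariant set where $S_4,\dots,S_d$ and their complexes are absent. This ODE is homogeneous of degree one, so we may use any total mass of substrate and normalize afterwards.

Take total masses $1/\varepsilon$, $8\varepsilon/3$ and $\varepsilon$ for the substrate, $A$ and $B$. After normalization, $e+f=11\varepsilon^2/3$. Choose the rates

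$$
(\alpha_1,\alpha_2,\alpha_3)=(1/\varepsilon,\,1,\,\kappa\varepsilon^2),\qquad (\tilde\beta_1,\tilde\beta_2)=(1,\varepsilon),\qquad 2\lambda_1=\lambda_2=\tilde\mu_1=\tilde\mu_2=1/\varepsilon .
$$

Let $\alpha_3^-=\kappa$, and let the other unbinding rates be $0$. Write

$$
x_1=\varepsilon X,\quad x_2=Y,\quad x_3=\zeta/\varepsilon,\quad (a_1,a_2,a_3)=\varepsilon(U,Z,W),\quad (\tilde b_1,\tilde b_2)=\varepsilon(V,1-V).
$$

The conservation relations give $Z=8/3-U-W$ and $\zeta=1-\varepsilon Y-\varepsilon^2(X+11/3)$. We have $R_B=1$, $\Sigma_B=Y+\zeta$, and

$$
m_A=\frac{U/2+Z+\varepsilon\kappa W}{X+Y+\varepsilon\kappa\zeta}.
$$

The ODE becomes

$$
\varepsilon\dot X=V-m_AX,\qquad \varepsilon\dot U=m_AX-\frac U2,\qquad \varepsilon\dot V=\frac{Y}{Y+\zeta}-V,
$$

$$
\dot Y=\frac U2+1-V-m_AY-\frac Y{Y+\zeta},\qquad \dot W=\kappa(m_A\zeta-W).
$$

At $\varepsilon=0$, the fast equations have the solution $V=Y/(1+Y)$, $U=2V$, $X=YV/Z$. At this point $m_A=Z/Y$, and the slow equations reduce to (12).

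We check that this solution is attracting. The variable $V$ contributes the eigenvalue $-1$. On the fast time scale, $X+U$ has derivative $V-U/2$, and $U$ has derivative

$$
\phi=\frac{XZ-YU/2}{X+Y},\qquad\text{with }\ \partial_X\phi>0,\quad \partial_U\phi<0 .
$$

In the coordinates $(X+U,U)$ the Jacobian matrix is

$$
\begin{pmatrix}0&-1/2\\ \partial_X\phi&\partial_U\phi-\partial_X\phi\end{pmatrix},
$$

which has negative trace and positive determinant.

By Fenichel's theorem, for a small fixed $\varepsilon$ the five-dimensional system has a positive hyperbolic unstable equilibrium and a positive hyperbolic attracting periodic orbit.

**Step 2. Adding the other sites.** Choose the remaining binding and catalytic rates positive, with $\lambda_ie<\tilde\mu_if$ for $i\ge4$. Let $w$ be the vector of the coordinates $x_j$ ($j\ge4$), $a_i$ ($i\ge4$) and $\tilde b_i$ ($i\ge3$). It satisfies

$$
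\dot w=\mathcal L(m_A,m_B)\,w+\lambda_3a_3\,\mathbf e_{x_4}. \tag{13}
$$

Here $\mathcal L$ is the transposed generator of a Markov chain killed at rate $\tilde\mu_3$ in the state $BS_4$. Every state leads to $BS_4$ and can be reached from $S_4$. Hence, when $m_A$ and $m_B$ are positive and periodic or constant, the equation $\dot w=\mathcal Lw$ is exponentially stable.

For $\lambda_3=0$, the linearization of the full ODE along the two orbits of Step 1 is block triangular, and its new block is $\mathcal L$. Both orbits are therefore hyperbolic in the full system, with the same number of unstable directions as before.

The vector field is smooth near them, so they persist for small $\lambda_3>0$. On the perturbed orbits, $w$ is the unique periodic or constant solution of (13). The forcing is positive, so all coordinates of $w$ are positive. This gives (2) and an unstable equilibrium.

**Step 3. Uniqueness of the equilibrium.** Put $\epsilon_i=\lambda_ie-\tilde\mu_if$. Since $e/f=8/3$, we have $\epsilon_1,\epsilon_2>0$. For small $\lambda_3$ we have $\epsilon_i<0$ for all $i\ge3$. In particular (11) holds.

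At an equilibrium, the total mass of the forms $S_1,\dots,S_i$, free or bound, is constant. Hence $\lambda_ia_i=\tilde\mu_i\tilde b_i$, and we call this quantity $J_i$.

If $\Sigma_B=0$, then $x_1>0$ by (1), so $u_A=0$, and (3) gives $a_1=e$. Then $\tilde b_1=\lambda_1e/\tilde\mu_1>f$, which is impossible. Symmetrically $\Sigma_A>0$. So (4) applies, and

$$
J_i=m_Ax_i\,\frac{\alpha_i\lambda_i}{k_i}=m_Bx_{i+1}\,\frac{\tilde\beta_i\tilde\mu_i}{\tilde h_i}.
$$

It follows that $J_i=J_1\Gamma_i\varrho^{\,i-1}$, where $\varrho=m_A/m_B>0$ and the constants $\Gamma_i>0$ depend only on the rates. The relations $e=\sum J_i/\lambda_i$ and $f=\sum J_i/\tilde\mu_i$ give

$$
\sum_{i=1}^{d-1}\frac{\Gamma_i\,\epsilon_i}{\lambda_i\tilde\mu_i}\,\varrho^{\,i-1}=0 .
$$

The coefficients change sign once, so by Descartes' rule there is a single positive root. This root determines $a$, $b$ and the ratios $x_{i+1}/x_i$, and hence the equilibrium. This proves (1).

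Hyperbolicity, positivity and the signs of the $\epsilon_i$ are preserved under small changes of all parameters. So (1) and (2) hold on an open set, in which the unbinding rates may be taken positive.

**Step 4. The mass action equations.** For $\Phi^\nu$, put $m_A=\nu u_A$ and $m_B=\nu u_B$, and eliminate $x_1,a_1,b_1$ with the conservation relations. The fluxes are $\rho_i=m_A\alpha_ix_i$ and $\sigma_i=m_B\beta_ix_{i'}$, and

$$
\nu^{-1}\dot m_A=R_A-m_A\Sigma_A,\qquad \nu^{-1}\dot m_B=R_B-m_B\Sigma_B .
$$

At $\nu^{-1}=0$, the fast eigenvalues are $-\Sigma_A$ and $-\Sigma_B$, and the reduced system is (2), (4). Fenichel's theorem applied to the orbit of (2) proves (3). $\square$
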